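\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\xd}{\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wstarto}{\stackrel{*}{\rightharpoonup}}
\allowdisplaybreaks

\title[A short proof of local asymptotics for Cahn-Hilliard equations]
{A short proof of the local asymptotics\\
for nonlocal convective Cahn-Hilliard equations\\
with singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Davoli, Scarpa, and Trussardi on the local limit of convective Cahn-Hilliard equations with $W^{1,1}$ kernel, singular potential, and Neumann conditions. One pointwise inequality for an averaging operator and one change of variables replace the compactness and $\Gamma$-convergence theory of nonlocal energies. The estimates are obtained on the solutions themselves, with no regularized problem. We also include a direct proof of well-posedness for the nonlocal system.
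\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The subject of this paper is the limit, as the interaction length $\ep$ tends to zero, of the nonlocal convective Cahn-Hilliard system
\begin{equation}\label{NL}
\begin{aligned}
\partial_t u_\ep-\Delta\mu_\ep=-\div(u_\ep\vv)\qquad&\text{in }(0,T)\times\Omega\,,\\
\mu_\ep\in (J_\ep*1)u_\ep-J_\ep*u_\ep+\gamma(u_\ep)+\Pi(u_\ep)\qquad&\text{in }(0,T)\times\Omega\,,\\
\partial_{\bf n}\mu_\ep=0\qquad&\text{on }(0,T)\times\partial\Omega\,,\\
u_\ep(0)=u_{0,\ep}\qquad&\text{in }\Omega\,.
\end{aligned}
\end{equation}
E.~Davoli, L.~Scarpa, and L.~Trussardi proved in \cite{DST} that \eqref{NL} is well-posed, and that its solutions approach those of
\begin{equation}\label{L}
\begin{aligned}
\partial_t u-\Delta\mu=-\div(u\vv)\qquad&\text{in }(0,T)\times\Omega\,,\\
\mu\in-\Delta u+\gamma(u)+\Pi(u)\qquad&\text{in }(0,T)\times\Omega\,,\\
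\partial_{\bf n}u=\partial_{\bf n}\mu=0\qquad&\text{on }(0,T)\times\partial\Omega\,,\\
u(0)=u_0\qquad&\text{in }\Omega\,.
\end{aligned}
\end{equation}
The velocity $\vv$ is prescribed. The sum of the maximal monotone graph $\gamma$ and the Lipschitz function $\Pi$ is the derivative of a double-well potential, which may be polynomial, logarithmic, or of obstacle type. Our aim is a simpler proof of these results.\\

The local equation goes back to J.~Cahn and J.~Hilliard \cite{CH}, and the nonlocal one to G.~Giacomin and J.~Lebowitz \cite{GL}. The passage from one to the other was justified on the torus in \cite{MRST,DRST}, and under Neumann conditions, with viscosity, in \cite{DSTv}. After \cite{DST}, it was extended to degenerate mobilities \cite{ES}, to anisotropic kernels \cite{AT}, and to fractional kernels with nonlocal Neumann conditions \cite{BF}. H.~Abels and C.~Hurm \cite{AH} obtained rates of convergence towards strong solutions, in the absence of convection. Their method requires the strong convergence of the nonlocal operator, which they prove by localization near the boundary (see also \cite{AHK}).

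The proof in \cite{DST} rests on the theory of J.~Bourgain, H.~Brezis, and P.~Mironescu \cite{BBM} and of A.~C.~Ponce \cite{P1,P2}. It takes from there a uniform Poincar\'e inequality, a compactness theorem, and the pointwise and $\Gamma$-convergence of the energies. An Ehrling-type inequality is then deduced from the compactness theorem, and this inequality also enters \cite{AH,BF}. The uniform bounds in \cite{DST} are inherited from a Yosida-regularized system, whose solvability is quoted from earlier work.\\

None of these results is needed here. The kernels of \cite{DST} are dilations of a single profile, and this allows us to argue as follows.
\begin{itemize}
\item A function of bounded nonlocal energy is within $O(\ep)$, in $L^2$, of an explicit average which is bounded in $H^1$ (Lemma~\ref{lem:S}). This one estimate gives the Poincar\'e inequality, the compactness in $C^0([0,T];L^2)$, and the $H^1$ regularity of the limit.
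\item The nonlocal operator is $D_\ep^*D_\ep$, where $D_\ep$ is a difference quotient. Its limit, boundary condition included, follows by pairing a weakly and a strongly convergent sequence (Lemma~\ref{lem:B}).
\item The singular term is bounded at each fixed time by monotonicity (Lemma~\ref{lem:xi}), and the energy inequality follows from convexity. Both arguments apply to any solution, however it was constructed.
\end{itemize}
For well-posedness we use H.~Brezis' theorem on convex gradient flows and a single contraction argument, which gives existence and uniqueness together. Beyond that theorem, the paper uses only textbook facts on Sobolev spaces and monotone graphs.

The individual devices have a history. Gradient bounds for normalized averages appear in the work of D.~Burago, S.~Ivanov, and Y.~Kurylev \cite{BIK} and of Z.~Shi and J.~Sun \cite[Thm.~7.1]{SS} on discrete Laplacians; Lemma~\ref{lem:S} is a version of those bounds. Weak limits of rescaled difference quotients were used for nonlocal diffusion in \cite{AMRT}, and for Cahn-Hilliard equations on the torus in \cite{ES}. The subdifferential approach in $H^{-1}$ and the control of the mean of the chemical potential go back to \cite{KNP}; see \cite{ABG} for a nonlocal model. The overall scheme of energy bounds followed by compactness is that of \cite{DST}, as is the sign observation in Lemma~\ref{lem:xi}. Our contribution is to combine these devices into a complete and short proof.\\

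Section~\ref{sec:main} lists the assumptions and states the theorems, and Section~\ref{sec:prelim} proves the three lemmas. Well-posedness is treated in Section~\ref{sec:nonlocal}. The convergence theorem is proved in Section~\ref{sec:limit}, which can be read independently of Section~\ref{sec:nonlocal}. Section~\ref{sec:con} contains some final comments.

\section{Setting and main result}
\label{sec:main}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded, connected, smooth open set, let $T>0$, and let $Q:=(0,T)\times\Omega$. We work with the spaces
\[
H:=L^2(\Omega)\,,\qquad V:=H^1(\Omega)\,,\qquad
W:=\{\varphi\in H^2(\Omega):\partial_{\bf n}\varphi=0\text{ on }\partial\Omega\}\,.
\]
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $H$ or $H^d$, $\langle\cdot,\cdot\rangle$ for the duality between $V^*$ and $V$, and $\varphi_\Omega:=|\Omega|^{-1}\langle\varphi,1\rangle$ for the mean. For $g\in X:=\{g\in V^*:g_\Omega=0\}$, let $\N g\in V$ be the zero-mean solution of $(\nabla\N g,\nabla\zeta)=\langle g,\zeta\rangle$ for all $\zeta\in V$. Then $X$ is a Hilbert space for $(g,g')_*:=\langle g,\N g'\rangle$, and $\|g\|_*=\|\nabla\N g\|$ is equivalent to the norm of $V^*$.

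Our hypotheses are the following.
\begin{description}
\item[H1] $0<\alpha<d-1$.
\item[H2] $\rho\in C^1([0,+\infty))$ is nonnegative, $\int_0^\infty|\rho'(s)|s^{d-1-\alpha}\,\xd s<+\infty$, and
\[
\int_0^\infty\rho(s)s^{d+1-\alpha}\,\xd s=\frac2{C_d}\,,\qquad
C_d:=\int_{S^{d-1}}|\sigma\cdot e_1|^2\,\xd\mathcal H^{d-1}(\sigma)\,.
\]
The kernels are
\[
J(z):=\rho(|z|)|z|^{-\alpha}\,,\qquad J_\ep(z):=\ep^{-d-2}J(z/\ep)\,,
\]
and $(J_\ep*\varphi)(x):=\int_\Omega J_\ep(x-y)\varphi(y)\,\xd y$.
\item[H3] $\gamma=\partial\hat\gamma$, where $\hat\gamma:\R\to[0,+\infty]$ is convex and lower semicontinuous with $\hat\gamma(0)=0$. The function $\Pi:\R\to\R$ is $L$-Lipschitz, and $F(r):=\hat\gamma(r)+\int_0^r\Pi(s)\,\xd s$ is bounded from below. For each $\ep>0$ there is $c_\ep^0>0$ such that the Yosida approximations $\gamma_\lambda$ of $\gamma$ satisfy, for all small $\lambda>0$,
\begin{equation}\label{coer}
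\gamma_\lambda'(r)+\Pi'(r)+(J_\ep*1)(x)\ge c_\ep^0\qquad\text{for a.e.\ }(r,x)\in\R\times\Omega\,.
\end{equation}
\item[H4] $\vv\in L^2(0,T;L^\infty(\Omega)^d)$.
\end{description}
These are the hypotheses of \cite{DST}, except that there $F\geq 0$ and $\vv$ also belongs to $L^2(0,T;H^1_0(\Omega)^d)$. By \textbf{H1}--\textbf{H2} and polar coordinates, $J$ and $|\nabla J|\le|\rho'||z|^{-\alpha}+\alpha\rho|z|^{-\alpha-1}$ are integrable. As $J$ is $C^1$ outside a point and $d\ge2$, we have
\begin{equation}\label{J}
J\in W^{1,1}(\R^d)\,,\qquad\text{and moreover}\qquad\frac12\int_{\R^d}J(z)\,z\otimes z\,\xd z=\mathrm{Id}\,.
\end{equation}
For $\varphi\in H$ we set
\[
B_\ep\varphi:=(J_\ep*1)\varphi-J_\ep*\varphi\,,\qquad
E_\ep(\varphi):=\frac14\int_{\Omega\times\Omega}J_\ep(x-y)|\varphi(x)-\varphi(y)|^2\,\xd x\,\xd y\,.
\]

Consider triplets $(u,\mu,\xi)$ such that
\[
u\in H^1(0,T;V^*)\cap L^2(0,T;V)\,,\quad \mu\in L^2(0,T;V)\,,\quad \xi\in L^2(0,T;H)\,,
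\]
$\xi\in\gamma(u)$ a.e.\ in $Q$, and
\begin{equation}\label{weak}
\langle\partial_tu,\zeta\rangle+(\nabla\mu,\nabla\zeta)=(u\vv,\nabla\zeta)\qquad\forall\,\zeta\in V\,,\quad\text{a.e.\ in }(0,T)\,.
\end{equation}
Such a triplet is a \emph{solution to} \eqref{NL} if
\[
\xi\in L^2(0,T;V)\,,\qquad\mu=B_\ep u+\xi+\Pi(u)\,,\qquad u(0)=u_{0,\ep}\,,
\]
and a \emph{solution to} \eqref{L} if
\[
u\in L^\infty(0,T;V)\cap L^2(0,T;W)\,,\qquad\mu=-\Delta u+\xi+\Pi(u)\,,\qquad u(0)=u_0\,.
\]
In both cases $u\in C^0([0,T];H)$, and the choice $\zeta=1$ shows that $u_\Omega$ is constant in time.

The next two statements contain Theorems~2.2 and~2.3 of \cite{DST}. The second is the main result.

\begin{theorem}\label{thm1}
Assume \textbf{H1}--\textbf{H4} and fix $\ep>0$. If $u_{0,\ep}\in H$, $\hat\gamma(u_{0,\ep})\in L^1(\Omega)$, and $(u_{0,\ep})_\Omega\in\operatorname{Int}D(\gamma)$, then \eqref{NL} has a solution $(u_\ep,\mu_\ep,\xi_\ep)$, and the component $u_\ep$ is unique.
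\end{theorem}

\begin{theorem}\label{thm2}
Assume \textbf{H1}--\textbf{H4}. Let $u_0\in V$ and $(u_{0,\ep})_{\ep>0}\subset H$ satisfy $u_{0,\ep}\to u_0$ in $H$ as $\ep\searrow0$, and
\[
\sup_{\ep>0}\left(E_\ep(u_{0,\ep})+\|\hat\gamma(u_{0,\ep})\|_{L^1(\Omega)}\right)<+\infty\,,\qquad
(u_{0,\ep})_\Omega\in[a_0,b_0]\subset\operatorname{Int}D(\gamma)\,.
\]
Let $(u_\ep,\mu_\ep,\xi_\ep)$ be any solutions to \eqref{NL}. Then \eqref{L} is solvable, its solutions share the same first component $u$, and as $\ep\searrow0$
\begin{equation}\label{conv1}
u_\ep\to u\ \text{ in }C^0([0,T];H)\,,\qquad
u_\ep\wstarto u\ \text{ in }L^\infty(0,T;H)\cap H^1(0,T;V^*)\,.
\end{equation}
Every sequence $\ep\searrow0$ has a subsequence along which
\begin{equation}\label{conv2}
\mu_\ep\wto\mu\ \text{ in }L^2(0,T;V)\,,\qquad\xi_\ep\wto\xi\ \text{ in }L^2(0,T;H)\,,
\end{equation}
where $(u,\mu,\xi)$ solves \eqref{L}. If $\gamma((u_0)_\Omega)$ is a singleton, then $(\mu,\xi)$ is unique and \eqref{conv2} holds for the whole family.
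\end{theorem}

The last condition always holds for the polynomial, logarithmic, and double-obstacle potentials. For a general graph, the extraction of a subsequence in \eqref{conv2} is implicit in \cite{DST}, where these limits come from weak compactness. The example in Section~\ref{sec:con} shows that it cannot be avoided.

\section{Preliminaries}
\label{sec:prelim}

Let $Y$ be the $L^2$ space on $\Omega\times\R^d$ for the measure $\frac12J(z)\,\xd x\,\xd z$. For $\varphi\in H$ define
\[
D_\ep\varphi(x,z):=\frac{\varphi(x+\ep z)-\varphi(x)}{\ep}\quad\text{if }x+\ep z\in\Omega\,,\qquad
D_\ep\varphi(x,z):=0\quad\text{otherwise}\,.
\]
The symmetry of $J$ and the substitution $y=x+\ep z$ give
\begin{equation}\label{DD}
(B_\ep\varphi,\zeta)=(D_\ep\varphi,D_\ep\zeta)_Y\,,\qquad E_\ep(\varphi)=\tfrac12\|D_\ep\varphi\|_Y^2\qquad\forall\,\varphi,\zeta\in H\,.
\end{equation}
In particular, $E_\ep$ is convex and continuous on $H$, with gradient $B_\ep$, and $(B_\ep\varphi)_\Omega=0$.

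The first lemma is our only source of compactness for the nonlocal energies.

\begin{lemma}\label{lem:S}
There are $C,\ep_0>0$ and linear maps $S_\ep:H\to V$ such that, for $0<\ep<\ep_0$ and $\varphi\in H$,
\begin{equation}\label{S}
\ep^{-1}\|S_\ep\varphi-\varphi\|+\|\nabla S_\ep\varphi\|\le C\|D_\ep\varphi\|_Y\,.
\end{equation}
Consequently,
\begin{equation}\label{poinc}
\|\varphi-\varphi_\Omega\|^2\le CE_\ep(\varphi)\,.
\end{equation}
\end{lemma}

\begin{proof}
The kernel $J$ is radial, continuous away from $0$, and not identically zero, so it has a positive lower bound on some annulus. Fix a radial $k\in C^1_c(\R^d)$ supported there, with $k\geq0$ and $k\not\equiv0$. Then $k+|\nabla k|\le CJ$. Put
\begin{gather*}
n(x):=\int_\Omega k\Big(\frac{x-y}\ep\Big)\xd y\,,\qquad
p(x,y):=\frac1{n(x)}k\Big(\frac{x-y}\ep\Big)\,,\\
S_\ep\varphi(x):=\int_\Omega p(x,y)\varphi(y)\,\xd y\,.
\end{gather*}
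Each $x\in\Omega$ is the vertex of a cone of fixed height and aperture contained in $\Omega$. Since $k$ is radial, this gives $n\ge\ep^d/C$ in $\Omega$ for small $\ep$. Also $|\nabla n|\le C\ep^{d-1}$, and therefore
\[
\ep^{-1}p(x,y)+|\nabla_xp(x,y)|\le C\ep^{-d-1}J\Big(\frac{x-y}\ep\Big)\,.
\]
Because $\int_\Omega p\,\xd y=1$ and $\int_\Omega\nabla_xp\,\xd y=0$, we have
\begin{align*}
\ep^{-1}|S_\ep\varphi(x)-\varphi(x)|+|\nabla S_\ep\varphi(x)|
&\le\int_\Omega\big(\ep^{-1}p+|\nabla_xp|\big)|\varphi(y)-\varphi(x)|\,\xd y\\
&\le C\int_{\R^d}J(z)|D_\ep\varphi(x,z)|\,\xd z\,.
\end{align*}
As $J\in L^1(\R^d)$, the Cauchy-Schwarz inequality yields \eqref{S}. For \eqref{poinc}, the classical Poincar\'e inequality gives
\[
\|\varphi-\varphi_\Omega\|\le\|\varphi-(S_\ep\varphi)_\Omega\|\le\|\varphi-S_\ep\varphi\|+C\|\nabla S_\ep\varphi\|\,.\qedhere
\]
\end{proof}

The second lemma identifies the limit of $B_\ep$. Its test functions need not satisfy any boundary condition.

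\begin{lemma}\label{lem:B}
Let $\varphi_\ep\to\varphi$ in $H$ along a sequence $\ep\searrow0$, with $\varphi\in V$ and $\|D_\ep\varphi_\ep\|_Y$ bounded. Then $(B_\ep\varphi_\ep,\zeta)\to(\nabla\varphi,\nabla\zeta)$ for every $\zeta\in C_c^\infty(\R^d)$.
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(\Omega\times\R^d)$ and small $\ep$, a translation in $x$ gives
\begin{align*}
(D_\ep\varphi_\ep,\psi)_Y&=\frac12\int_{\Omega\times\R^d}\varphi_\ep(x)\,\frac{\psi(x-\ep z,z)-\psi(x,z)}\ep\,J(z)\,\xd x\,\xd z\\
&\to-(\varphi,z\cdot\nabla_x\psi)_Y=(z\cdot\nabla\varphi,\psi)_Y\,.
\end{align*}
Such $\psi$ are dense in $Y$, so $D_\ep\varphi_\ep\wto z\cdot\nabla\varphi$ in $Y$. On the other hand, $D_\ep\zeta\to z\cdot\nabla\zeta$ pointwise and $|D_\ep\zeta|\le|z|\sup_{\R^d}|\nabla\zeta|$, so this convergence is strong in $Y$. By \eqref{DD} and \eqref{J},
\[
(B_\ep\varphi_\ep,\zeta)=(D_\ep\varphi_\ep,D_\ep\zeta)_Y\to(z\cdot\nabla\varphi,z\cdot\nabla\zeta)_Y=(\nabla\varphi,\nabla\zeta)\,.\qedhere
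\]
\end{proof}

The third lemma controls the singular term by the gradient of the chemical potential.

\begin{lemma}\label{lem:xi}
Let $R>0$ and $[a_0,b_0]\subset\operatorname{Int}D(\gamma)$. Suppose that $\varphi,\xi\in H$ satisfy $\xi\in\gamma(\varphi)$ a.e., $\|\varphi\|\le R$, $\varphi_\Omega\in[a_0,b_0]$, and $\mu:=B_\ep\varphi+\xi+\Pi(\varphi)\in V$. Then
\[
\|\xi\|+\|\mu\|_V\le C(1+\|\nabla\mu\|)\,,
\]
with $C$ depending only on $R,a_0,b_0,\gamma,\Pi,\Omega$.
\end{lemma}

\begin{proof}
Since $\gamma$ is monotone, $(B_\ep\varphi,\xi-\xi_\Omega)=(D_\ep\varphi,D_\ep\xi)_Y\ge0$. Testing the definition of $\mu$ by $\xi-\xi_\Omega$ thus gives
\[
\|\xi-\xi_\Omega\|\le\|\mu-\mu_\Omega\|+\|\Pi(\varphi)\|\le C(1+\|\nabla\mu\|)\,.
\]
Fix $\delta>0$ with $I:=[a_0-\delta,b_0+\delta]\subset D(\gamma)$. Integrating the inequality $\xi(r-\varphi)\le\hat\gamma(r)-\hat\gamma(\varphi)\le\hat\gamma(r)$ over $\Omega$, with $r=\varphi_\Omega\pm\delta$, we find
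\[
\delta|\Omega|\,|\xi_\Omega|\le|\Omega|\max_I\hat\gamma+(\xi-\xi_\Omega,\varphi)\le C(1+\|\nabla\mu\|)\,.
\]
Finally, $\mu_\Omega=\xi_\Omega+(\Pi(\varphi))_\Omega$.
\end{proof}

\section{The nonlocal problem}
\label{sec:nonlocal}

Here we prove Theorem~\ref{thm1}. Since $\ep$ is fixed, we abbreviate $c:=c_\ep^0$, $a:=J_\ep*1$, $m:=(u_{0,\ep})_\Omega$, and allow constants $M_\ep$ to depend on $\ep$. By \eqref{J}, $a$ is Lipschitz and $\|\nabla(J_\ep*\varphi)\|\le\|\nabla J_\ep\|_{L^1(\R^d)}\|\varphi\|$.

We use the following form of \cite[Thms.~3.4 and 3.6]{Br}. \emph{Let $\Phi$ be proper, convex, and lower semicontinuous on the Hilbert space $X$, let $\Phi(y_0)<+\infty$, and let $f\in L^2(0,T;X)$. There is a unique $y\in H^1(0,T;X)$ with $y(0)=y_0$ and $f-\partial_ty\in\partial\Phi(y)$ a.e., and}
\begin{equation}\label{brezis}
\Phi(y(t))\le\Phi(y_0)+\frac14\int_0^t\|f\|_*^2\,\xd s\qquad\forall\,t\in[0,T]\,.
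\end{equation}

\subsection{The convex part}
Let $j(x,r):=F(r)+\frac12a(x)r^2$. Integrating \eqref{coer} and letting $\lambda\searrow0$, we see that $j(x,r)-\frac c2r^2$ is convex in $r$; by continuity of $a$, this holds for every $x$. Hence the graph $\partial_rj(x,r)=\gamma(r)+\Pi(r)+a(x)r$ has an inverse $\beta(x,\cdot)$, which is nondecreasing, $1/c$-Lipschitz, and maps $\R$ onto $D(\gamma)$.

We have $\beta(x,\Pi(0))=0$, and $r=\beta(x,s)$ implies $r=\beta(x',s+(a(x')-a(x))r)$. Therefore
\begin{gather*}
c|\beta(x,s)|\le|s-\Pi(0)|\,,\\
c|\beta(x,s)-\beta(x',s')|\le|s-s'|+|a(x)-a(x')|\,|\beta(x,s)|\,.
\end{gather*}
It follows, first for smooth $w$ and then by density, that
\begin{equation}\label{betaV}
\|\beta(\cdot,w)\|_V\le M_\ep(1+\|w\|_V)\qquad\forall\,w\in V\,.
\end{equation}

Define $\Phi(y):=\int_\Omega j(x,m+y)\,\xd x$ for $y\in X\cap H$, and $\Phi:=+\infty$ on $X\setminus H$. Since $j(x,r)\ge\frac c2r^2+\Pi(0)r$, the sublevels of $\Phi$ are bounded in $H$. They are also convex and closed in $H$, hence closed in $X$. So $\Phi$ is convex and lower semicontinuous on $X$, and the strong convexity of $j$ gives
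\begin{equation}\label{mono}
(g_1-g_2,y_1-y_2)_*\ge c\|y_1-y_2\|^2\qquad\text{if }g_i\in\partial\Phi(y_i)\,.
\end{equation}
We claim that, for $g\in X$ and $u\in H$ with $u_\Omega=m$,
\begin{equation}\label{sub}
g\in\partial\Phi(u-m)\quad\Longleftrightarrow\quad u=\beta(\cdot,\N g+\kappa)\ \text{ for some }\kappa\in\R\,.
\end{equation}
To obtain ``$\Leftarrow$'', integrate the subgradient inequality for $j$ and note that $\kappa$ is orthogonal to zero-mean functions. Conversely, the mean of $\beta(\cdot,\N g+\kappa)$ is continuous and nondecreasing in $\kappa$, and it tends to the endpoints of $D(\gamma)$ as $\kappa\to\pm\infty$. So there is a least $\kappa=\kappa(g)$ for which this mean is $m$. By ``$\Leftarrow$'' and \eqref{mono}, $\beta(\cdot,\N g+\kappa(g))$ is the only $u$ with $g\in\partial\Phi(u-m)$, and \eqref{sub} follows. The map $g\mapsto\kappa(g)$ is Borel, because the sets $\{\kappa(g)\le s\}=\{(\beta(\cdot,\N g+s))_\Omega\ge m\}$ are closed.

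\subsection{The fixed point}
For $\bar u\in L^\infty(0,T;H)$, define $f_{\bar u}\in L^2(0,T;X)$ by
\[
\langle f_{\bar u},\zeta\rangle:=(\nabla(J_\ep*\bar u)+\bar u\vv,\nabla\zeta)\,,\qquad\zeta\in V\,.
\]
Then $\|f_{\bar u}\|_*\le\ell\|\bar u\|$, where $\ell:=\|\nabla J_\ep\|_{L^1(\R^d)}+\|\vv\|_{L^\infty(\Omega)}\in L^2(0,T)$. Set $\mathcal T\bar u:=m+y$, where $y$ is given by Brezis' theorem with $f=f_{\bar u}$ and $y_0=u_{0,\ep}-m$. By \eqref{brezis},
\[
\|\mathcal T\bar u(t)\|^2\le M_\ep+M_\ep\int_0^t\ell^2\|\bar u\|^2\,\xd s\,.
\]
With this constant $M_\ep$, the map $\mathcal T$ therefore preserves the closed subset of $L^2(0,T;H)$ defined by $\|\bar u(t)\|^2\le M_\ep\exp(M_\ep\int_0^t\ell^2)$ a.e.

For $\bar e:=\bar u_1-\bar u_2$ and $e:=\mathcal T\bar u_1-\mathcal T\bar u_2$, inequality \eqref{mono} gives
\[
\frac12\frac{\xd}{\xd t}\|e\|_*^2+c\|e\|^2\le\ell\|\bar e\|\,\|e\|_*\le\frac c2\|\bar e\|^2+\frac{\ell^2}{2c}\|e\|_*^2\,.
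\]
Multiplying by $\omega(t):=\exp(-\frac1c\int_0^t\ell^2)$ and integrating, we get
\[
\int_0^T\omega\|e\|^2\,\xd t\le\frac12\int_0^T\omega\|\bar e\|^2\,\xd t\,.
\]
By the contraction principle, $\mathcal T$ has exactly one fixed point $u$ in $L^\infty(0,T;H)$.

Put $g:=f_u-\partial_tu$, $w:=\N g+\kappa(g)$, and
\[
\mu:=w-J_\ep*u\,,\qquad\xi:=w-au-\Pi(u)\,.
\]
Then $\nabla\mu\in L^2(Q)^d$, equation \eqref{weak} holds, and $\mu=B_\ep u+\xi+\Pi(u)$. By \eqref{sub}, $u=\beta(\cdot,w)$, which means $\xi\in\gamma(u)$. Lemma~\ref{lem:xi} now gives $\mu\in L^2(0,T;V)$, hence $w\in L^2(0,T;V)$, and then $u,\xi\in L^2(0,T;V)$ by \eqref{betaV}. Thus $(u,\mu,\xi)$ solves \eqref{NL}.

Conversely, any solution satisfies $u=\beta(\cdot,\mu+J_\ep*u)$, and by \eqref{weak} the function $\mu+J_\ep*u$ differs from $\N(f_u-\partial_tu)$ by a constant at a.e.\ time. By \eqref{sub}, $u$ is a fixed point of $\mathcal T$, and so it is unique. \qed

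\section{The nonlocal-to-local asymptotics}
\label{sec:limit}

We turn to Theorem~\ref{thm2}. From now on $\ep<\ep_0$, and $M$ denotes constants independent of $\ep$.

\subsection{Uniform estimates}
Let $\mathcal E_\ep(\varphi):=E_\ep(\varphi)+\int_\Omega F(\varphi)\,\xd x$. The functional $\Psi:=\mathcal E_\ep+\frac L2\|\cdot\|^2$ is convex and lower semicontinuous on $H$, and $\mu_\ep+Lu_\ep\in L^2(0,T;V)$ is a subgradient of $\Psi$ at $u_\ep$ at a.e.\ time. Also $\Psi(u_\ep)\in L^1(0,T)$, since $0\le\hat\gamma(u_\ep)\le\xi_\ep u_\ep$. Extend $u_\ep$ by $u_{0,\ep}$ for negative times. For $0<h<t\le T$, integrating the subgradient inequality gives
\[
\frac1h\int_{t-h}^t\Psi(u_\ep(s))\,\xd s-\Psi(u_{0,\ep})
\le\int_0^t\Big\langle\frac{u_\ep(s)-u_\ep(s-h)}h,\,\mu_\ep(s)+Lu_\ep(s)\Big\rangle\,\xd s\,.
\]
Let $h\searrow0$. On the left we use lower semicontinuity and $u_\ep\in C^0([0,T];H)$. On the right, the difference quotients converge to $\partial_tu_\ep$ in $L^2(0,T;V^*)$. The terms containing $L$ cancel, because $2\langle\partial_tu_\ep,u_\ep\rangle=\frac{\xd}{\xd t}\|u_\ep\|^2$. By \eqref{weak} we are left with
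\begin{align*}
\mathcal E_\ep(u_\ep(t))-\mathcal E_\ep(u_{0,\ep})&\le\int_0^t\langle\partial_tu_\ep,\mu_\ep\rangle\,\xd s
=\int_0^t(u_\ep\vv-\nabla\mu_\ep,\nabla\mu_\ep)\,\xd s\\
&\le\frac12\int_0^t\Big(\|\vv\|_{L^\infty(\Omega)}^2\|u_\ep\|^2-\|\nabla\mu_\ep\|^2\Big)\xd s\,.
\end{align*}
Conservation of the mean and \eqref{poinc} give $\|u_\ep\|^2\le M(1+E_\ep(u_\ep))$ at every time. Moreover, $\mathcal E_\ep(u_{0,\ep})\le M$ and $F$ is bounded from below. The Gronwall lemma then yields
\begin{equation}\label{est1}
\sup_{t\in[0,T]}\Big(\|D_\ep u_\ep(t)\|_Y+\|u_\ep(t)\|\Big)+\|\nabla\mu_\ep\|_{L^2(Q)}\le M\,.
\end{equation}
From \eqref{weak} and Lemma~\ref{lem:xi} we deduce
\begin{equation}\label{est2}
\|\partial_tu_\ep\|_{L^2(0,T;V^*)}+\|\mu_\ep\|_{L^2(0,T;V)}+\|\xi_\ep\|_{L^2(0,T;H)}\le M\,.
\end{equation}

\subsection{Passage to the limit as $\ep\searrow0$}
The functions $u_\ep$ are bounded in $H$ and uniformly $\frac12$-H\"older continuous in $V^*$, and $H$ embeds compactly in $V^*$. By the Arzel\`a-Ascoli theorem and weak compactness, every sequence $\ep\searrow0$ has a subsequence along which $u_\ep\to u$ in $C^0([0,T];V^*)$ and the weak convergences in \eqref{conv1}--\eqref{conv2} hold, for some $u,\mu,\xi$.

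By \eqref{S} and \eqref{est1}, for every $t\in[0,T]$,
\[
\|S_\ep u_\ep(t)-u_\ep(t)\|\le M\ep\,,\qquad\|S_\ep u_\ep(t)\|_V\le M\,.
\]
Hence $S_\ep u_\ep\to u$ in $V^*$ uniformly in time, and $\|u(t)\|_V\le M$ for every $t$. The inequality $\|\varphi\|^2\le\|\varphi\|_V\|\varphi\|_{V^*}$, applied to $S_\ep u_\ep-u$, now gives
\[
u_\ep\to u\qquad\text{in }C^0([0,T];H)\,.
\]
It follows that $u(0)=u_0$, and that $\Pi(u_\ep)\to\Pi(u)$ and $u_\ep\vv\to u\vv$ in $L^2(Q)$. So \eqref{weak} passes to the limit. Maximal monotone graphs are closed under strong-weak convergence in $L^2(Q)$ \cite[Prop.~2.5]{Br}, so $\xi\in\gamma(u)$ a.e. Furthermore,
\[
B_\ep u_\ep=\mu_\ep-\xi_\ep-\Pi(u_\ep)\wto\eta:=\mu-\xi-\Pi(u)\qquad\text{in }L^2(Q)\,.
\]
For fixed $t$, Lemma~\ref{lem:B} applies to $\varphi_\ep:=\int_0^tu_\ep\,\xd s$, since $\|D_\ep\varphi_\ep\|_Y\le MT$. We obtain
\[
\int_0^t(\eta,\zeta)\,\xd s=\int_0^t(\nabla u,\nabla\zeta)\,\xd s
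\]
for all $\zeta\in C_c^\infty(\R^d)$, and by density for all $\zeta\in V$. Thus, at a.e.\ time, $u$ is a weak solution of $-\Delta u=\eta$ with homogeneous Neumann conditions. By elliptic regularity $u\in L^2(0,T;W)$, and $(u,\mu,\xi)$ solves \eqref{L}.

\subsection{Uniqueness of the limit}
Let $(u_i,\mu_i,\xi_i)$, $i=1,2$, solve \eqref{L}. Then $e:=u_1-u_2$ has zero mean, and $\|e\|^2\le\|\nabla e\|\,\|e\|_*$. Testing the difference of the equations \eqref{weak} by $\N e$ and using the monotonicity of $\gamma$, we get
\begin{align*}
\frac12\frac{\xd}{\xd t}\|e\|_*^2+\|\nabla e\|^2&\le L\|e\|^2+\|\vv\|_{L^\infty(\Omega)}\|e\|\,\|e\|_*\\
&\le\|\nabla e\|^2+\Big((L+1)^2+\|\vv\|_{L^\infty(\Omega)}^2\Big)\|e\|_*^2\,.
\end{align*}
Hence $u_1=u_2=u$ by the Gronwall lemma, and \eqref{conv1} holds for the whole family.

By \eqref{weak}, $\xi_1-\xi_2=\mu_1-\mu_2$ is then constant in space at a.e.\ time $t$. If this constant is nonzero, $u(t)$ takes its values a.e.\ in the countable set where $\gamma$ is multivalued. The gradient of a Sobolev function vanishes a.e.\ on each level set, so $u(t)\equiv(u_0)_\Omega$, and $\gamma$ is multivalued at this point. Therefore, if $\gamma((u_0)_\Omega)$ is a singleton, $(\mu,\xi)$ is unique and \eqref{conv2} holds for the whole family. Theorem~\ref{thm2} is proved. \qed

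\section{Conclusions}
\label{sec:con}

The convergence proof uses little of the kernel: $J$ need only be nonnegative, radial, integrable, and bounded away from zero on an annulus, with the second moments in \eqref{J}. The integrability of $\nabla J$ and condition \eqref{coer} serve only to construct the nonlocal solutions. The solvability of \eqref{L} is obtained along the way. On the other hand, the proof does use that the $J_\ep$ are dilations of one profile, and it does not reprove the results of \cite{P1,P2} for general mollifiers.

Finally, subsequences are needed in \eqref{conv2} for general graphs, a point also discussed in \cite[Rem.~3.10]{BF} for fractional kernels. Take $\hat\gamma(r)=|r|$, $\Pi=0$, $\vv=0$, and $\rho$ a multiple of $e^{-s}$, with the constant data $u_{0,\ep}=\ep\sin(1/\ep)$ and $u_0=0$. All the hypotheses hold, including those of \cite{DST}, and $u_\ep\equiv u_{0,\ep}$. Whenever $\sin(1/\ep)\neq0$ we must have $\mu_\ep=\xi_\ep=\operatorname{sign}\sin(1/\ep)$, which has no limit as $\ep\searrow0$.

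\begin{thebibliography}{99}

\bibitem{ABG} H.~Abels, S.~Bosia, and M.~Grasselli. Cahn-Hilliard equation with nonlocal singular free energies. arXiv:1311.3642.

\bibitem{AH} H.~Abels and C.~Hurm. Strong nonlocal-to-local convergence of the Cahn-Hilliard equation and its operator. arXiv:2307.02264.

\bibitem{AHK} H.~Abels, C.~Hurm, and P.~Knopf. Nonlocal-to-local $L^p$-convergence of convolution operators with singular, anisotropic kernels. arXiv:2602.18183.

\bibitem{AT} H.~Abels and Y.~Terasawa. Existence and nonlocal-to-local convergence for singular, anisotropic nonlocal Cahn-Hilliard equations. arXiv:2512.01545.

\bibitem{AMRT} F.~Andreu, J.~M.~Maz\'on, J.~D.~Rossi, and J.~Toledo. A nonlocal $p$-Laplacian evolution equation with Neumann boundary conditions. \emph{J. Math. Pures Appl.}, 90:201--227, 2008.

\bibitem{BF} B.~Balzarotti and A.~Fanizza. Nonlocal-to-local asymptotics of the Cahn-Hilliard equation with nonlocal Neumann boundary conditions. arXiv:2612.16381.

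\bibitem{BBM} J.~Bourgain, H.~Brezis, and P.~Mironescu. Another look at Sobolev spaces. In \emph{Optimal control and partial differential equations}, pages 439--455. IOS, Amsterdam, 2001.

\bibitem{Br} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, Amsterdam, 1973.

\bibitem{BIK} D.~Burago, S.~Ivanov, and Y.~Kurylev. A graph discretization of the Laplace-Beltrami operator. \emph{J. Spectr. Theory}, 4:675--714, 2014.

\bibitem{CH} J.~W.~Cahn and J.~E.~Hilliard. Free energy of a nonuniform system. I. Interfacial free energy. \emph{J. Chem. Phys.}, 28:258--267, 1958.

\bibitem{DRST} E.~Davoli, H.~Ranetbauer, L.~Scarpa, and L.~Trussardi. Degenerate nonlocal Cahn-Hilliard equations: well-posedness, regularity and local asymptotics. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 37:627--651, 2020.

\bibitem{DST} E.~Davoli, L.~Scarpa, and L.~Trussardi. Local asymptotics for nonlocal convective Cahn-Hilliard equations with $W^{1,1}$ kernel and singular potential. \emph{J. Differential Equations}, 289:35--58, 2021. Theorem numbers refer to arXiv:1911.12770.

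\bibitem{DSTv} E.~Davoli, L.~Scarpa, and L.~Trussardi. Nonlocal-to-local convergence of Cahn-Hilliard equations: Neumann boundary conditions and viscosity terms. arXiv:1908.00945.

\bibitem{ES} C.~Elbar and J.~Skrzeczkowski. Degenerate Cahn-Hilliard equation: from nonlocal to local. arXiv:2208.08955.

\bibitem{GL} G.~Giacomin and J.~L.~Lebowitz. Phase segregation dynamics in particle systems with long range interactions. I. Macroscopic limits. \emph{J. Statist. Phys.}, 87:37--61, 1997.

\bibitem{KNP} N.~Kenmochi, M.~Niezg\'odka, and I.~Paw{\l}ow. Subdifferential operator approach to the Cahn-Hilliard equation with constraint. \emph{J. Differential Equations}, 117:320--356, 1995.

\bibitem{MRST} S.~Melchionna, H.~Ranetbauer, L.~Scarpa, and L.~Trussardi. From nonlocal to local Cahn-Hilliard equation. arXiv:1803.09729.

\bibitem{P1} A.~C.~Ponce. An estimate in the spirit of Poincar\'e's inequality. \emph{J. Eur. Math. Soc.}, 6:1--15, 2004.

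\bibitem{P2} A.~C.~Ponce. A new approach to Sobolev spaces and connections to $\Gamma$-convergence. \emph{Calc. Var. Partial Differential Equations}, 19:229--255, 2004.

\bibitem{SS} Z.~Shi and J.~Sun. Convergence of the point integral method for Poisson equation on point cloud. arXiv:1403.2141.

\end{thebibliography}
\end{document}
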